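\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Sph}{\mathsf{S}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\Sd}{\mathsf{Sd}}
\newcommand{\Lk}{\mathsf{Lk}}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\squot}{A/{\leadsto}}
\newcommand{\quot}{A\sslash{\leadsto}}
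\newcommand{\down}{{\downarrow}}

\title[Coherence in All Dimensions]{Coherence in All Dimensions:\\ Mapping Set-Quotients into Arbitrary Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a set with a Noetherian and locally confluent relation. Working in homotopy type theory, Kraus and von Raumer described the functions from its set-quotient into a $1$-type, using one coherence condition for each pair of steps with a common source. We remove the restriction on the codomain. We show that the set-quotient is the colimit of a sequence of types whose $k$-th stage attaches one $k$-cell for each $k$-tuple of steps with a common source. This describes the functions into an arbitrary type. For an $n$-type, tuples of length at most $n+1$ suffice, and this bound is sharp.

The construction is internal to the type theory of the HoTT book and uniform in the dimension. It needs no normal forms, no choice, and no Whitehead principle. An infinite coherence problem stands in its way, which we avoid with a type-theoretic version of the Kan--Thurston construction. As a by-product, we define the geometric realisation of semisimplicial sets.
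\end{abstract}

\maketitle

\section{Introduction}

In homotopy type theory \cite{hott}, the set-quotient $\squot$ comes with an elimination principle that only applies to sets. If $X$ is a higher type, then a function $f : A \to X$ which identifies related points need not descend to the quotient. The identifications have to be coherent, and the definition of the quotient gives no indication of which coherences one should check.

Kraus and von Raumer \cite{KvR20} used rewriting theory to answer this question in the lowest dimension. Let $A$ be a set, let $\leadsto$ be Noetherian and locally confluent, and let $X$ be a $1$-type. They show that a function $\squot \to X$ amounts to a triple $(f,h,d_2)$. Here, $h$ sends each step $a \leadsto b$ to an equality $f(a) = f(b)$, and $d_2$ says that the cycles given by local confluence are sent to trivial loops. In their final remarks, they suggest that there may be higher versions of this theorem, for instance for $2$-types.

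\begin{example}[free group]\label{ex:fg}
The free group on a set is the quotient of the set of words in the generators and their inverses by the relation which deletes a subword $xx^{-1}$ or $x^{-1}x$. This relation is Noetherian and locally confluent. Unless the generators have decidable equality, we cannot tell whether a word is reducible, and we have no normal forms.
\end{example}

In \cite{KvR20}, this example is used to show that the free higher group on a set has trivial fundamental groups. W\"arn \cite{Warn} has since proved that it is a set, by analysing the path spaces of pushouts. For general relations, the journal version \cite{KvR22} weakens local confluence but still requires $X$ to be a $1$-type, and we know of no result that goes further.

We treat all types $X$. Call a $k$-tuple of steps with a common source a \emph{$k$-branching}. Our main result, Theorem~\ref{thm:main}, constructs a sequence
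\[
 A \simeq Q_0 \longrightarrow Q_1 \longrightarrow Q_2 \longrightarrow \cdots \qquad \text{with colimit } \squot ,
\]
in which $Q_k$ arises from $Q_{k-1}$ by attaching one $k$-cell for each $k$-branching. The $1$-cells are the steps and the $2$-cells fill the confluence cycles. In general, the boundary of a cell consists of its proper sub-branchings and of finitely many cells that lie strictly below its source. Consequently (Theorem~\ref{thm:elim}), a function $\squot \to X$ amounts to a sequence
\[
 (f,h,d_2,d_3,\ldots), \qquad d_k : \Pi(\kappa : \Br_k).\ \omega_k(\kappa) = \refl ,
\]
where $\Br_k$ is the set of $k$-branchings and the $(k-1)$-dimensional loop $\omega_k(\kappa)$ is determined by the earlier components. If $X$ is an $n$-type, the sequence can be cut off after $d_{n+1}$, and in general no earlier. The statement for arbitrary $X$ is not a formal consequence of those for $n$-types, as we do not assume Whitehead's principle.

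In set-based mathematics, resolutions with cells indexed by branchings are well known, see Brown \cite{Brown} and Guiraud and Malbos \cite{GM}, and more recently \cite{MMS,Henry}. These constructions use normal forms, which we do not have. Without choice, it is also not enough to know that suitable attaching maps exist. We therefore compute them, by a Noetherian recursion on finite complexes.

The more serious difficulty is to turn these complexes into types. To glue in the cells of dimension $k+1$, one needs the previous stage to be functorial. To make the new stage functorial, one needs the previous one to respect composition, and so on. Problems of this kind \cite{Buchholtz} are usually handled by fixing the dimension externally or by extending the type theory, as in \cite{Kraus}. We proceed differently. Following Kan and Thurston \cite{KT}, in the form due to Baumslag, Dyer and Heller \cite{BDH} and Maunder \cite{Maunder}, we replace each simplex by an \emph{acyclic $1$-type}. W\"arn's theorem ensures that gluing these produces $1$-types again, and for $1$-types the tower of coherences is finite. At the end we collapse the acyclic pieces. This causes no new coherence problem, because a map out of an acyclic type is constant in at most one way. The method gives a geometric realisation of semisimplicial sets (Corollary~\ref{cor:sss}), which to our knowledge had not been defined in the type theory of \cite{hott}.

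Our result is narrower than that of \cite{KvR20} in one respect. There, $A$ may be any type, at the price of a further condition on its loops. We assume that $A$ is a set, as it is in their applications to free groups and pushouts.

\paragraph*{Outline of the paper.}
Section~\ref{sec:prelims} fixes the setting and states the results that we quote. Section~\ref{sec:real} constructs the realisation and is independent of rewriting. Section~\ref{sec:conf} extends local confluence to all dimensions. Section~\ref{sec:all} proves the main theorem, and Section~\ref{sec:apps} derives the elimination principles. Section~\ref{sec:final} lists what remains open. The proofs have not been formalised.

\section{Preliminaries and Prerequisites}\label{sec:prelims}

\subsection{Setting}

We use the type theory of \cite{hott}, with univalent universes that are closed under pushouts. This gives us colimits of diagrams over graphs, and in particular sequential colimits. All natural numbers are internal. A \emph{subset} is a family of propositions and need not be decidable. \emph{Inhabited} means merely inhabited, and a \emph{finite} set comes with an enumeration. We write $\iota : A \to \squot$ for the quotient map and $\quot$ for the coequaliser, that is, the quotient without truncation. For $y : B \to X$, we set
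\[
 \Null(y) \defeq \Sigma(x : X).\ \mathsf{const}_x = y .
\]

\subsection{Relations and Branchings}

A \emph{chain} is a finite zig-zag of steps. Let $S(a) \defeq \Sigma(b:A).\, a \leadsto b$ be the type of steps out of $a$. We use the weakening of local confluence that is due to Winkler and Buchberger \cite{WB} and that is also used in \cite{KvR22}.

\begin{convention}\label{conv}
Throughout, $A$ is a set and $\leadsto$ is a set-valued relation on $A$. We are given:
\begin{enumerate}[(1)]
\item a transitive, well-founded, proposition-valued relation $<$ on $A$ such that $a \leadsto b$ implies $b < a$;
\item for all $s : a \leadsto b$ and $t : a \leadsto c$, a chain $\ell(s,t)$ from $b$ to $c$ all of whose vertices are below $a$.
\end{enumerate}
We write $b \le a$ for the proposition $(b<a)+(b=a)$.
\end{convention}

If $\leadsto$ is Noetherian and locally confluent, we let $b<a$ mean that there merely is a non-empty reduction sequence from $a$ to $b$, and we take for $\ell(s,t)$ the two sequences given by local confluence.

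\begin{remark}\label{rem:types}
Asking for $\leadsto$ to be set-valued loses nothing. Replacing $a \leadsto b$ by $\|a \leadsto b\|_0$ does not change the quotient, and $\ell$ descends because chains of truncated steps form a set.
\end{remark}

\begin{definition}[branching]
For $k \ge 0$, a \emph{$k$-branching} is an element $\kappa = (a;s_1,\ldots,s_k)$ of the set $\Br_k \defeq \Sigma(a:A).\,S(a)^k$. We call $a$ its \emph{apex}. For $I \subseteq \{1,\ldots,k\}$, the branching $\kappa|_I$ keeps the steps with index in $I$. Given $s : S(a)$, we write $s\kappa$ for $(a;s,s_1,\ldots,s_k)$ and give the new step the index $0$. Index sets such as $I$ are always finite and decidable.
\end{definition}

Say that a list over $A$ \emph{decreases} if we repeatedly, and at least once, replace an entry by finitely many (possibly zero) smaller ones. This relation is well-founded \cite[Section~5.1]{KvR20}. The next lemma is standard \cite{WB,KvR22}.

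\begin{lemma}\label{lem:CR}
If $\iota(a) = \iota(b)$, then $a$ and $b$ merely have a common reduct. If moreover $b<a$, then $S(a)$ is inhabited.
\end{lemma}
\begin{proof}
There merely is a chain from $a$ to $b$. Replacing two consecutive segments $s^{-1},t$ by $\ell(s,t)$ decreases its list of vertices. We thus reach a chain without such segments, which has the form $a \leadsto^* c$ followed by the reverse of $b \leadsto^* c$. If $b<a$, the first sequence is not empty, since otherwise $a = c \le b < a$.
\end{proof}

\subsection{Faithful Maps and Acyclic Types}

A map is \emph{faithful} if its fibres are sets. Faithful maps compose. For maps between $1$-types, if $g \circ f$ is faithful then so is $f$. A map out of a set-indexed sum is faithful if each of its components is.

\begin{theorem}[W\"arn \cite{Warn}; see {\cite[Theorem~7.6]{BJR}}]\label{thm:warn}
The pushout of a span of faithful maps between $1$-types is a $1$-type, and its two inclusions are faithful. \qed
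\end{theorem}

A type $C$ is \emph{acyclic} if its suspension is contractible. By \cite[Section~2.1]{BJR}, each of the following conditions is equivalent to this:
\begin{itemize}
\item $\Null(y)$ is a proposition for every $y : C \to X$;
\item $\mathsf{const} : Y \to (C \to Y)$ is an equivalence whenever $Y$ is an identity type.
\end{itemize}
The second condition shows that the pushout of a span of acyclic types is acyclic. The classifying type of Higman's group provides a non-trivial example.

\begin{theorem}[Buchholtz, de Jong, Rijke {\cite[Proposition~7.5, Theorem~7.7]{BJR}}]
There is an acyclic $1$-type $F$ with a faithful map $\Sph^1 \to F$. \qed
\end{theorem}

The following lemma is a type-theoretic form of a construction for groups from \cite{BDH}; see also the introduction of \cite{Leary}.

\begin{lemma}[doubling]\label{lem:double}
Let $j : H \to C$ be a faithful map of $1$-types, with $C$ acyclic. Then we can construct a faithful map from $D \defeq C \sqcup^H C$ into an acyclic $1$-type.
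\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm:warn} four times. First, $D$ is a $1$-type and both inclusions of $C$ are faithful. Second, the pushout $D'$ of $D \leftarrow C + C \to C$ is therefore a $1$-type, and $D \to D'$ is faithful.

A map $D' \to X$ consists of maps $g_0,g_1,g : C \to X$ with equalities $g_0 j = g_1 j$, $g_0 = g$ and $g_1 = g$. Contracting the last two leaves $g$ and a loop $gj = gj$. Hence $D' \simeq C \sqcup^H (H \times \Sph^1)$, where $H$ is included at the base point. This is again a span of faithful maps, so, third, $H \times \Sph^1 \to D'$ is faithful. Fourth, the pushout $D''$ of $D' \leftarrow H \times \Sph^1 \to H \times F$ is a $1$-type, and $D' \to D''$ is faithful.

By pasting, $D'' \simeq C \sqcup^H (H \times F)$. If $Y$ is an identity type, then the restriction $(H \times F \to Y) \to (H \to Y)$ is an equivalence since $F$ is acyclic. Thus $(D'' \to Y) \simeq (C \to Y) \simeq Y$, and $D''$ is acyclic.
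\end{proof}

\subsection{Functors into Types}

By a \emph{functor} $G$ from a category into types we mean the finite amount of data that makes up a pseudofunctor. It consists of actions on objects and arrows, homotopies $G(gf) \sim Gg \circ Gf$ and $G(\mathsf{id}) \sim \mathsf{id}$, and the associativity and unit laws for these homotopies. A \emph{transformation} consists of components and naturality homotopies, with the laws saying that these respect composition and identities. If the values are $1$-types, all these laws are propositions.

Our source categories consist of set-valued presheaves. Call a cocone on a graph-shaped diagram of presheaves \emph{exact} if its value at each object is a colimit of \emph{types}. Examples are set-indexed sums, pushouts along decidable inclusions, and unions of sequences which are eventually constant at each object. A functor is \emph{cocontinuous} if it sends exact cocones to colimits.

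\begin{lemma}\label{lem:pointwise}
Consider a span or a sequence of functors and transformations. Assume that the functors and their pointwise colimit take values in $1$-types. Then the pointwise colimit is a functor, and the inclusions are transformations. If the given functors are cocontinuous, so is their colimit.
\end{lemma}
\begin{proof}
We use the induction principle of the colimit. The action on arrows is defined on path constructors by the naturality homotopies. The homotopies for composites and identities are defined on path constructors by the laws of the transformations. The associativity and unit laws are propositions, so it suffices to check them on point constructors, where they hold by assumption. The last claim is the commutation of colimits over graphs with each other.
\end{proof}

For general types, the associativity law would have to be checked on path constructors too, and this would require a higher law. The rest of the construction is arranged so that Lemma~\ref{lem:pointwise} applies.

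\section{Realising Complexes}\label{sec:real}

\subsection{Coloured Complexes}

A \emph{shape} is a non-empty finite subset $I \subseteq \N$, whose elements we call \emph{colours}. Its \emph{code} is $\#I \defeq \sum_{i \in I} 2^i$. Codes enumerate the shapes by positive integers, and $J \subsetneq I$ implies $\#J < \#I$.

A \emph{coloured complex} $M$ is a presheaf of sets on the poset of shapes. The elements of $M(I)$ are its \emph{simplices of shape $I$}. The terminal complex $\unit$ has one simplex of each shape. Its subcomplexes $\Delta^I$ and $\partial\Delta^I$ consist of the shapes $J \subseteq I$ and $J \subsetneq I$, respectively. If $0 \notin I$, the \emph{horn} $\Lambda^I$ is $\Delta^{I \cup \{0\}}$ without the two shapes $I$ and $I \cup \{0\}$. It contains $\partial\Delta^I$. A simplex of shape $I$ in $M$ is the same as a map $\Delta^I \to M$.

\begin{theorem}[Kan--Thurston construction]\label{thm:KT}
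There is a cocontinuous functor $G$ from coloured complexes to $1$-types such that every $G\Delta^I$ is acyclic.
\end{theorem}
\begin{proof}
By recursion on $m$, we construct functors $G_m$ into $1$-types and transformations $G_{m-1} \to G_m$, such that:
\begin{enumerate}[(a)]
\item $G_m$ is cocontinuous and inverts every map that is bijective on the shapes of code at most $m$;
\item $G_m$ sends decidable inclusions to faithful maps;
\item $G_m\Delta^J$ is acyclic if $\#J \le m$;
\item if $m = \#I$ and $0 \notin I$, we have an equivalence $G_m\Lambda^I \simeq G_m\Delta^I$ under $G_m\partial\Delta^I$.
\end{enumerate}
The functor $G_0$ is constantly empty. Let $m \ge 1$, let $I$ be the shape with code $m$, and put $G' \defeq G_{m-1}$ and $H \defeq G'\partial\Delta^I$. We first observe:
\begin{equation}\label{eq:attach}
 G'u \text{ is faithful for every map } u : \partial\Delta^J \to M .
\end{equation}
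Indeed, the composite of $u$ with $M \to \unit$ is a decidable inclusion, to which (b) applies. This is the reason for using colours.

\emph{Step 1: a faithful map $j : H \to C$ into an acyclic $1$-type.} There are three cases.

If $I = \{0\}$, then $H$ is empty and we take the unit type.

If $0 \notin I$, we take $C \defeq G'\Lambda^I$, with $j$ induced by the inclusion. It is faithful by (b). We show by induction on $\#J$ that $G'\Lambda^J$ is acyclic whenever $0 \notin J$ and $\#J \le m$. The horn $\Lambda^J$ is built from $\Delta^{\{0\}}$ by adjoining the pairs of shapes $L$ and $L \cup \{0\}$ for $\emptyset \ne L \subsetneq J$, in the order of their codes. Each step is an exact pushout of $\Lambda^L \subseteq \Delta^{L \cup \{0\}}$, and $\#(L \cup \{0\}) < m$. By (a), (c) and the induction hypothesis, $G'$ turns each step into a pushout of acyclic types.

Otherwise, $I = J \cup \{0\}$ with $0 \notin J$ and $\#J = m-1$. Then $\partial\Delta^I$ is the exact pushout of $\Lambda^J \leftarrow \partial\Delta^J \to \Delta^J$. By (a) and (d), $H$ is the pushout of two copies of the map $G'\partial\Delta^J \to G'\Delta^J$. This map is faithful by (b) and has acyclic codomain by (c). Lemma~\ref{lem:double} gives $j$.

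\emph{Step 2: the functor.} Define $G_m M$ to be the pushout of
\begin{equation}\label{eq:span}
 G'M \longleftarrow M(I) \times H \xrightarrow{\ \mathsf{id} \times j\ } M(I) \times C .
\end{equation}
On the summand of a simplex $\sigma$, the left map is $G'$ applied to the boundary $\partial\Delta^I \to M$ of $\sigma$. This defines a transformation: its naturality homotopies are the composition homotopies of $G'$, and its laws are the associativity and unit laws of $G'$. Both legs are faithful, the left one by \eqref{eq:attach}. By Theorem~\ref{thm:warn}, $G_m M$ is a $1$-type and $G'M \to G_m M$ is faithful. By Lemma~\ref{lem:pointwise}, $G_m$ is a cocontinuous functor. The second half of (a) is clear from \eqref{eq:span}.

\emph{Step 3: the remaining properties.} If $M(I)$ is empty, then $G'M \to G_m M$ is an equivalence. For $M = \Delta^I$, the left leg of \eqref{eq:span} is an equivalence by (a) for $G'$. Hence $G_m\partial\Delta^I \to G_m\Delta^I$ is identified with $j$. These two facts give (c) and (d).

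For (b), consider a shape $J$ with $\#J \le m$. The map $G_m\partial\Delta^J \to G_m\Delta^J$ is faithful, since it is either $j$ or $G'$ of a decidable inclusion. For any $u : \partial\Delta^J \to N$, the map $G_m u$ is faithful as well, being the composite
\[
 G_m\partial\Delta^J \simeq G'\partial\Delta^J \longrightarrow G'N \longrightarrow G_m N .
\]
Now let $M \subseteq N$ be a decidable inclusion. Add to $M$ the missing simplices of codes $1,\ldots,m$ in turn. Each step is an exact pushout of $T \times \partial\Delta^J \subseteq T \times \Delta^J$ for some set $T$. Thus $G_m$ sends it to a pushout of a span of faithful maps, which is faithful by Theorem~\ref{thm:warn}. The remaining inclusion into $N$ is inverted by (a).

Finally, let $G$ be the colimit of the $G_m$. Sequential colimits of $1$-types are $1$-types \cite{SDR}, so Lemma~\ref{lem:pointwise} applies. The sequence $G_m\Delta^I$ is constant from $m = \#I$ on, so $G\Delta^I$ is acyclic.
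\end{proof}

The use of a cone on the boundary as the model of a simplex, in the second case of Step~1, is adapted from Maunder \cite{Maunder}. We now collapse the acyclic pieces.

\begin{corollary}\label{cor:real}
There is a cocontinuous functor $M \mapsto |M|$ from coloured complexes to types such that every $|\Delta^I|$ is contractible.
\end{corollary}
\begin{proof}
Let $|M|$ be the pushout of
\[
 GM \longleftarrow \Sigma_I\, M(I) \times G\Delta^I \longrightarrow \Sigma_I\, M(I).
\]
A map $|M| \to X$ is a map $y : GM \to X$ together with an element of $\Null(y \circ G\sigma)$ for every simplex $\sigma$. These types are propositions by acyclicity. Hence $(|M| \to X)$ is a \emph{subtype} of $(GM \to X)$, namely that of the maps which are null on all simplices.

Precomposition with $Gf$ preserves this property, which defines $|f|$. The homotopies and laws of $G$ transfer to $|{-}|$ because subtype inclusions induce equivalences on identity types. For an exact cocone $(M_v \to M)_v$, we have $(GM \to X) \simeq \lim_v (GM_v \to X)$. This equivalence restricts to the subtypes, since each simplex of $M$ merely comes from some $M_v$. Thus $|{-}|$ is cocontinuous. Finally, the subtype for $\Delta^I$ is $\Sigma(y : G\Delta^I \to X).\,\Null(y)$, which is equivalent to $X$ via the constant maps. So $|\Delta^I|$ is contractible.
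\end{proof}

Only the statement of this corollary is used from now on. We call a complex \emph{contractible} if its realisation is, and a map a \emph{weak equivalence} if its realisation is an equivalence.

\subsection{Joins and Covers}

We need a nerve theorem, which we prove by the classical argument with joins, as for Dowker's theorem \cite{Dowker}. Split the colours into two decidable classes, \emph{left} and \emph{right}. A shape, simplex or complex is left (right) if it only involves left (right) colours.

For a left complex $L$ and a right complex $R$, the \emph{join} is given by $(L * R)(J \cup I) \defeq L(J) \times R(I)$. Here $J$ is left, $I$ is right, one of them may be empty, and $L(\emptyset)$ and $R(\emptyset)$ are read as the unit type. If $\tau$ is a right simplex of shape $I$ in a complex $M$, its \emph{link} is the left complex whose simplices of shape $J$ are the $\rho : M(J \cup I)$ with face $\tau$.

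\begin{lemma}\label{lem:link}
\leavevmode
\begin{enumerate}[(i)]
\item For a left complex $L$ and a right shape $I$, the join $L * \Delta^I$ is contractible.
\item If the links of all right simplices of $M$ are contractible, then the inclusion of the left simplices into $M$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from the left simplices of $M$ and add the others in the order of the code of their right part. The step for a right shape $I$ is an exact pushout of the sum of the inclusions
\[
 \Lk(\tau) * \partial\Delta^I \subseteq \Lk(\tau) * \Delta^I \qquad (\tau : M(I)).
\]
The conclusion of (ii) therefore holds if all these joins are contractible.

Call $L$ \emph{good} if $L$ and all $L * \Delta^I$ are contractible. Then $L * \partial\Delta^I$ is contractible too, by induction on $\#I$: apply the first paragraph to $M = L * \partial\Delta^I$, whose links are $L$ and whose right simplices have smaller codes. Thus the conclusion of (ii) holds whenever all links are good.

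Every $\Delta^J$ is good, since $\Delta^J * \Delta^I = \Delta^{J \cup I}$. Exchange left and right, and apply what we have shown to $L * \Delta^I$, in which every left simplex has link $\Delta^I$. This proves (i). By (i), every contractible complex is good, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:nerve}
Let $M$ be a coloured complex that only uses even colours. Let $(M_t)_{t:T}$ be a family of subcomplexes, indexed by an inhabited set, such that each simplex merely lies in one of them. If all intersections $M_{t_0} \cap \cdots \cap M_{t_p}$ with $p \ge 0$ are contractible, then so is $M$.
\end{lemma}
\begin{proof}
For a set $T'$, let $E(T')$ be the complex on the odd colours whose simplices of shape $I$ are the functions $I \to T'$. We claim that it is contractible if $T'$ is inhabited. As this is a proposition, we may pick $t : T'$. Consider the simplices with colours at most $2p+1$ whose value at $2p+1$, if there is one, is $t$. They form a join with a vertex, which is contractible by Lemma~\ref{lem:link}(i). These subcomplexes form an increasing sequence with exact union $E(T')$, which proves the claim.

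Let $N \subseteq M * E(T)$ consist of $M$, of $E(T)$, and of the pairs $(\sigma,\tau)$ such that $\sigma$ lies in $M_{\tau(i)}$ for all $i$. The link of $\tau$ is $\bigcap_i M_{\tau(i)}$, and the link of $\sigma$ is $E(\{t \mid \sigma \in M_t\})$. All of these are contractible. Applying Lemma~\ref{lem:link}(ii) in both directions gives $|M| \simeq |N| \simeq |E(T)|$.
\end{proof}

\subsection{Complexes over a Ranked Category}

A \emph{ranked category} has a set of objects, called \emph{sorts}, and a rank function into $\N$, such that each arrow is an identity or raises the rank. A \emph{complex} over it is a presheaf of sets. Its elements are \emph{cells}, each with a sort and a rank, and the restrictions of a cell are its \emph{faces}. Cells of rank $0$ are \emph{vertices}. A complex is \emph{finite} if its set of all cells is. It is \emph{connected} if the quotient of this set by the face relation is a singleton.

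We write $\overline\kappa$ for the representable complex of a sort $\kappa$, and $\partial\kappa$ for the result of removing its top cell, the identity. The cells of rank at most $k$ in $M$ form a subcomplex $M^{(k)}$. It is an exact pushout of $M^{(k-1)}$ along the sum of the inclusions $\partial\kappa \subseteq \overline\kappa$, with one summand for each cell of rank $k$.

\begin{theorem}[realisation]\label{thm:real}
For every ranked category, there is a cocontinuous functor $M \mapsto |M|$ from complexes to types such that:
\begin{enumerate}[(i)]
\item every $\overline\kappa$ is contractible;
\item a complex covered by an inhabited family of subcomplexes is contractible if all intersections of non-empty finite subfamilies are;
\item $M$ is connected if and only if the type $|M|$ is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
We use barycentric subdivision. A simplex of the coloured complex $\Sd\,M$ is a sequence of arrows $\kappa_0 \to \cdots \to \kappa_p$ which raise the rank, together with an element of $M(\kappa_p)$. Its colours are the numbers $2 \cdot \mathrm{rank}(\kappa_i)$, and its faces are given by composing and restricting. Each $(\Sd\,M)(I)$ is a sum of values of $M$ over a set that does not depend on $M$. Hence $\Sd$ preserves exact cocones, and $|M| \defeq |\Sd\,M|$ is cocontinuous.

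If $\kappa$ has rank $k$, then $\Sd\,\overline\kappa = \Sd(\partial\kappa) * \Delta^{\{2k\}}$, so (i) follows from Lemma~\ref{lem:link}(i). Subdivision preserves covers and intersections, so (ii) is Lemma~\ref{lem:nerve}. For (iii), part (i) gives a natural map from the cells of $M$ modulo the face relation to $\||M|\|_0$. It is a bijection for representables, and both sides turn exact cocones into colimits of sets. By induction on $k$, it is a bijection for all complexes of rank at most $k$, and thus for all complexes.
\end{proof}

\section{On Higher Confluence}\label{sec:conf}

We return to Convention~\ref{conv}. The chain $\ell(s,t)$ closes up a $2$-branching strictly below its apex. We now ask for the same in every dimension.

\subsection{Confluence Structures}

\begin{definition}[confluence structure]\label{def:conf}
A \emph{confluence structure} is a ranked category whose sorts of rank $k$ are the $k$-branchings, such that the following holds for each $k$-branching $\kappa$ with apex $a$.
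\begin{enumerate}[(C1)]
\item The complex $\overline\kappa$ is finite. It consists of one \emph{upper} cell $e_I$ of sort $\kappa|_I$ for each $I \subseteq \{1,\ldots,k\}$, and of \emph{lower} cells, whose sorts have apex below $a$. The map $\overline{\kappa|_I} \to \overline\kappa$ given by $e_I$ sends the upper cells to the $e_J$ with $J \subseteq I$, according to the increasing enumeration of $I$.
\item The subcomplex $B_\kappa$ of lower cells is empty if $k=0$, and contractible otherwise.
\item $B_{(a;s)}$ is one vertex, whose sort is the target of $s$. The complex $B_{(a;s,t)}$ is the linear graph of the chain $\ell(s,t)$, running from the lower vertex of $e_{\{1\}}$ to that of $e_{\{2\}}$.
\end{enumerate}
A confluence structure \emph{of height $r$} is the same, but only has the sorts of rank at most $r$.
\end{definition}

The \emph{apex} of a cell is the apex of its sort. Passing to a face preserves or decreases the apex, which is why the lower cells form a subcomplex. For a cell $c$ in any complex, we write $c_I$ for its face given by $e_I$, and we call the vertex $c_\emptyset$ its \emph{tip}. A complex of rank at most $1$ is a graph whose vertices and edges are labelled by elements of $A$ and by steps. Condition (C3) thus describes a structure of height $2$. It satisfies (C2), since a linear graph is obtained from a vertex by attaching edges along one endpoint.

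\subsection{Expansions}

In this subsection, we fix a confluence structure of any height.

\begin{definition}[expansion]
An inclusion $N^- \subseteq N$ is an \emph{expansion} if the cells of $N$ are the disjoint union of those of $N^-$, a set $C$, and a copy $\{c^+ \mid c : C\}$ of $C$, subject to the following. If $c : C$ has sort $\tau$ and rank $k$, then $c^+$ has sort $s\tau$ for some step $s$, and its lower faces lie in $N^-$. Moreover, for all $I \subseteq \{1,\ldots,k\}$, we have $c_I \in C$ and
\begin{equation}\label{eq:exp}
 (c^+)_I = c_I, \qquad\qquad (c^+)_{\{0\} \cup I} = (c_I)^+ .
\end{equation}
\end{definition}

For a $k$-branching $\tau$, let the \emph{horn} $\Lambda_{s\tau}$ be $\overline{s\tau}$ without the cells $e_{\{0,\ldots,k\}}$ and $e_{\{1,\ldots,k\}}$.

\begin{lemma}\label{lem:exp}
Horns are contractible, and expansions are weak equivalences.
\end{lemma}
\begin{proof}
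Given an expansion, add the pairs $c, c^+$ to $N^-$ in the order of the rank of $c$. By \eqref{eq:exp}, each step is an exact pushout of a sum of inclusions $\Lambda_{s\tau} \subseteq \overline{s\tau}$, where $\tau$ is the sort of $c$. Hence the expansion is a weak equivalence if these horns are contractible.

If $\tau$ has rank $k$, then $B_{s\tau} \subseteq \Lambda_{s\tau}$ is itself an expansion. Its set $C$ consists of the $e_I$ with $I \subsetneq \{1,\ldots,k\}$, which have rank less than $k$. By induction on $k$, it is a weak equivalence. So $\Lambda_{s\tau}$ is contractible by (C2).
\end{proof}

\begin{corollary}\label{cor:sphere}
For each $k$-branching $\kappa$, we have an equivalence $|\partial\kappa| \simeq \Sph^{k-1}$.
\end{corollary}
\begin{proof}
For $k=0$, both sides are empty. The complex $\partial(s\tau)$ is the exact pushout of $\Lambda_{s\tau} \leftarrow \partial\tau \to \overline\tau$. Its realisation is therefore the suspension of $|\partial\tau|$.
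\end{proof}

\subsection{Filling Finite Complexes}

The next lemma replaces the use of normal forms. We never look for a step. We only use steps which already occur in the given complex, and we only compare cells of that complex, never their sorts.

\begin{lemma}[filling]\label{lem:fill}
Fix a confluence structure of height $r+1$. Let $M$ be a finite connected complex of rank at most $r$. Then we can construct a finite contractible complex $M'$ and a map $M \to M'$. If all cells of $M$ have apex below some $a_0$, then so do the cells of $M'$.
\end{lemma}
\begin{proof}
We use well-founded induction on the list of the apexes of the vertices of $M$.

We first find a vertex $x$ that is not a lower face of any cell. Start at any vertex. If it is a lower face of a cell $c$, move to the tip of $c$. This increases the apex strictly, so no vertex is visited twice and the search ends.

Let $a$ be the apex of $x$, and let $C$ be the set of cells with tip $x$. The other cells form a subcomplex $M^-$. Indeed, the upper faces of a cell have the same tip as the cell, while the tip of a lower face is again a lower face and so differs from $x$. If $C = \{x\}$, then $M$ is the sum of $M^-$ and a vertex. As $M$ is connected, $M^-$ is empty, and we take $M' \defeq M$.

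Otherwise, $C$ contains a cell of positive rank, whose sort gives us a step $s : S(a)$. For each $c : C$, of sort $\tau$, take a copy of $\overline{s\tau}$ and call its top cell $c^+$. Let $N$ be the quotient of the sum of $M$ and these copies by the equations \eqref{eq:exp} and the induced equations between faces. These are finitely many equations between cells of equal sort, so $N$ is a finite complex. It is connected, because $M$ and the copies are connected and all contain $x$.

Divide the cells of the sum into two classes. The first consists of $C$ and the upper cells of the copies. The second consists of $M^-$ and the lower cells of the copies. The lower faces of cells in $C$ have apex below $a$ and so lie in $M^-$. Hence no equation relates cells of different classes. By (C1), the equations are respected by the function from the first class to $C + \{c^+ \mid c : C\}$ which is the identity on $C$ and is given by the right-hand sides of \eqref{eq:exp} on the copies. So the first class becomes exactly this sum in $N$. The image $N^-$ of the second class is a subcomplex, and $N^- \subseteq N$ is an expansion.

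By Lemma~\ref{lem:exp} and Theorem~\ref{thm:real}(iii), $N^-$ is connected. It has rank at most $r$, since the lower cells of $\overline{s\tau}$ have rank at most that of $\tau$. Each of its vertices comes from a vertex of $M^-$ or has apex below $a$. In a suitable enumeration, its list of apexes thus arises from that of $M$ by replacing the entry for $x$ with smaller ones and deleting some others. The induction hypothesis gives a map $N^- \to M''$ with $M''$ finite and contractible.

Let $M'$ be the pushout of $M'' \leftarrow N^- \subseteq N$, with the map $M \to N \to M'$. This pushout is finite and exact, so $|M'| \simeq |M''|$ is contractible. The last claim follows by induction, since each cell that we have added has apex at most $a$.
\end{proof}

\begin{theorem}[higher confluence]\label{thm:exists}
The data of Convention~\ref{conv} extend to a confluence structure. More generally, any confluence structure of finite height $r \ge 2$ can be extended to all ranks.
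\end{theorem}
\begin{proof}
Assume a structure of height $k-1$ with $k \ge 3$. It suffices to specify a complex $\partial\kappa$ for each $k$-branching $\kappa$. We can then adjoin $\kappa$ as a new sort, where the non-identity arrows into $\kappa$ are the cells of $\partial\kappa$.

Let $a$ be the apex of $\kappa$. By (C1), the complexes $\overline{\kappa|_I}$ for $I \subsetneq \{1,\ldots,k\}$ form a diagram. Let $\Phi$ be its colimit in presheaves of sets. This finite complex consists of one upper cell $e_I$ for each such $I$, and of the subcomplex $R$ which is the colimit of the $B_{\kappa|_I}$. The cells of $R$ have rank at most $k-2$ and apex below $a$. Moreover, $R$ is connected: each $B_{\kappa|_I}$ with $I \neq \emptyset$ is connected, and so is the poset of non-empty proper subsets, as $k \ge 3$.

Lemma~\ref{lem:fill} gives a map $R \to B$, where $B$ is finite and contractible and its cells have apex below $a$. Define $\partial\kappa$ to be the pushout of $B \leftarrow R \subseteq \Phi$. Its lower cells are those of $B$, so (C1) and (C2) hold.

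A confluence structure of finite height is a piece of set-level algebra, so this step can be iterated by recursion on $k$. We take the union of the resulting categories.
\end{proof}

\section{The Complex of All Branchings}\label{sec:all}

Fix a confluence structure and let $K$ be the terminal complex over it. It has exactly one cell for each branching. We show that its realisation is $\squot$, by removing vertices one at a time in the manner of Morse theory \cite{BB}. The order $<$ is neither linear nor decidable, and the nerve theorem lets us assemble the local steps nevertheless.

The apex of a face of $\kappa$ has the same image in $\squot$ as the apex $a$ of $\kappa$. For upper faces this is clear. For lower faces, we use induction on the rank. The image of the apex is then constant on the connected complex $B_\kappa$, which contains the target of a step out of $a$.

Fix $z : \squot$ and let $A_z$ be the fibre of $\iota$ over $z$. A \emph{down-set} is a subset of $A_z$ that is closed under passing to smaller elements of $A_z$. For a down-set $U$, the branchings with apex in $U$ thus form a subcomplex $K_U$. For $a : A_z$, we put $\down a \defeq \{b : A_z \mid b \le a\}$. By Lemma~\ref{lem:CR}, every intersection $\down a_0 \cap \cdots \cap \down a_p$ is inhabited.

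\begin{lemma}\label{lem:star}
Let $a : A_z$ and $W \defeq \{b : A_z \mid b < a\}$. Assume that $K_W$ is contractible if $W$ is inhabited. Then $K_{\down a}$ is contractible.
\end{lemma}
\begin{proof}
Suppose first that we have a step $s : S(a)$. Then $W$ is inhabited, so $K_W$ is contractible. Enlarge $K_{\down a}$ to a complex $N$ by adding a new cell $\tau^+$ of sort $s\tau$ for each branching $\tau$ with apex $a$. Its faces are $(\tau^+)_{\{0\} \cup I} \defeq (\tau|_I)^+$, and in all other cases the unique cell of $K_{\down a}$ of the required sort. This is a presheaf by (C1). The inclusion $K_W \subseteq N$ is an expansion, so $N$ is contractible by Lemma~\ref{lem:exp}. Sending each cell to its sort retracts $N$ onto $K_{\down a}$, which is therefore contractible.

In general, we cannot decide the proposition $P \defeq \|S(a)\|_{-1}$. Let $\{a\}$ be the subcomplex consisting of the vertex $a$. Every cell of $K_{\down a}$ is either this vertex, or it is a different cell and then $P$ holds. For cells with apex $a$ this is obvious, and for the others it is Lemma~\ref{lem:CR}. It follows that $K_{\down a}$ is the exact pushout of
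\[
 \{a\} \longleftarrow P \times \{a\} \longrightarrow P \times K_{\down a}.
\]
By the first paragraph, the right map is a sum over $P$ of weak equivalences. Hence $\{a\} \to K_{\down a}$ is a weak equivalence.
\end{proof}

\begin{lemma}\label{lem:down}
For every inhabited down-set $U$, the complex $K_U$ is contractible.
\end{lemma}
\begin{proof}
The complexes $K_{\down b}$ with $b \in U$ cover $K_U$. By Theorem~\ref{thm:real}(ii), it suffices to show:
\begin{equation}\label{eq:inter}
 K_{\down b_0 \cap \cdots \cap \down b_p} \text{ is contractible for all } b_0,\ldots,b_p \in U .
\end{equation}
We first prove the lemma for all $U \subseteq \down a$, by well-founded induction on $a$. The induction hypothesis gives \eqref{eq:inter} whenever some $b_i$ is below $a$, since the intersection is then an inhabited down-set contained in $\down b_i$. In particular, the assumption of Lemma~\ref{lem:star} holds, and $K_{\down a}$ is contractible. Now let $U \subseteq \down a$ and $b_0,\ldots,b_p \in U$. Either some $b_i$ is below $a$, or all are equal to $a$ and the intersection is $\down a$. In both cases \eqref{eq:inter} holds, which completes the induction.

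For an arbitrary $U$, each intersection in \eqref{eq:inter} is an inhabited down-set contained in $\down b_0$, so \eqref{eq:inter} holds by what we have just shown.
\end{proof}

\begin{theorem}[cell structure of the set-quotient]\label{thm:main}
Let $A$ be a set with a Noetherian and locally confluent set-valued relation or, more generally, assume Convention~\ref{conv}. Then there are a family $Q : \N \to \UU$, maps $Q_{k-1} \to Q_k$, and maps $\alpha_\kappa : \Sph^{k-1} \to Q_{k-1}$ for all $k \ge 1$ and $\kappa : \Br_k$, with the following properties.
\begin{enumerate}[(i)]
\item $Q_k$ is the pushout of $Q_{k-1} \xleftarrow{\ \alpha\ } \Br_k \times \Sph^{k-1} \to \Br_k$.
\item $Q_0 \simeq A$ and $Q_1 \simeq \quot$. The map $\alpha_{(a;s,t)}$ is the loop in $\quot$ given by the cycle consisting of $s$, $\ell(s,t)$ and $t^{-1}$.
\item Each $\alpha_\kappa$ is the realisation of a map from a finite complex. Its cells are the proper sub-branchings of $\kappa$, and cells whose apex is below that of $\kappa$.
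\item The map $\iota : A \to \squot$ extends to an equivalence $\operatorname{colim}_k Q_k \simeq \squot$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a confluence structure, which exists by Theorem~\ref{thm:exists}, and put $Q_k \defeq |K^{(k)}|$. Let $\alpha_\kappa$ be the realisation of $\partial\kappa \to K^{(k-1)}$. Part (i) follows from Theorem~\ref{thm:real} and Corollary~\ref{cor:sphere}, and part (iii) is (C1).

For a complex $M$ of rank at most $1$, the same pushout identifies $|M|$ with the coequaliser of the graph $M$. This is natural in $M$, by the associativity law of the functor $|{-}|$. For $M = K^{(1)}$ we get $\quot$. For $M = \partial(a;s,t)$ we get a polygon by (C3), and we identify it with $\Sph^1$ by going round once. This gives (ii).

Finally, $K$ is the exact union of the $K^{(k)}$, and it is the sum of the complexes $K_{A_z}$ over $z : \squot$. Each $A_z$ is inhabited, so Lemma~\ref{lem:down} gives
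\[
 \operatorname{colim}_k Q_k \;\simeq\; |K| \;\simeq\; \Sigma(z : \squot).\,|K_{A_z}| \;\simeq\; \squot .
\]
This equivalence sends the vertex $a$ to $\iota(a)$.
\end{proof}

\section{Applications of the Cell Structure}\label{sec:apps}

Let $k \ge 2$ and $g : Q_{k-1} \to X$. For a $k$-branching $\kappa$, the map $g \circ \alpha_\kappa : \Sph^{k-1} \to X$ amounts to a point $x$ and a loop $\omega_k(\kappa) : \Omega^{k-1}(X,x)$, and
\[
 \Null(g \circ \alpha_\kappa) \;\simeq\; (\omega_k(\kappa) = \refl).
\]
If $g : Q_1 \to X$ is given by $(f,h)$, then $\omega_2(a;s,t)$ is the composite of the equalities that $h$ assigns to the confluence cycle.

\begin{theorem}[elimination into arbitrary types]\label{thm:elim}
Under the assumptions of Theorem~\ref{thm:main}, and for every type $X$, the type of functions $\squot \to X$ is equivalent to the type of sequences $(f,h,d_2,d_3,\ldots)$ with
\begin{align*}
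 f &: A \to X, \\
 h &: \Pi\{a,b : A\}.\ (a \leadsto b) \to f(a) = f(b), \\
 d_k &: \Pi(\kappa : \Br_k).\ \omega_k(\kappa) = \refl \qquad (k \ge 2).
\end{align*}
Here, $\omega_k$ is formed from the map $Q_{k-1} \to X$ given by the earlier components, and the type of sequences is the limit of the tower of their initial segments.

If $X$ is an $n$-type with $n \ge 1$, then the type of functions is equivalent to the type of finite tuples $(f,h,d_2,\ldots,d_{n+1})$, and the type of $d_{n+1}$ is a proposition.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}(iv), the function type is the limit of the types $Q_k \to X$. By (ii), a map $Q_1 \to X$ is a pair $(f,h)$. By (i), the extensions of $g : Q_{k-1} \to X$ to $Q_k$ are the elements of $\Pi(\kappa : \Br_k).\,\Null(g \circ \alpha_\kappa)$. This proves the first claim. If $X$ is an $n$-type, then $\Omega^{k-1}(X,x)$ is a set for $k = n+1$ and contractible for $k > n+1$. So the tower is constant from stage $n+1$ on.
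\end{proof}

The same pushouts give a dependent elimination principle. For $n=1$, and with Remark~\ref{rem:types}, we recover the theorem of \cite{KvR20} for an arbitrary relation on a set.

\begin{example}[$2$-types]
For a $2$-type $X$, the component $d_2$ becomes data, and there is one further condition. For steps $s,t,u$ with a common source, the chains $\ell(s,t)$, $\ell(t,u)$ and $\ell(s,u)$ form a cycle below that source. The complex $B_{(a;s,t,u)}$ fills this cycle with finitely many confluence cycles. The condition $d_3$ says that the values of $d_2$ on these, together with $d_2(s,t)$, $d_2(t,u)$ and $d_2(s,u)$, paste to the trivial $2$-loop.

Section~\ref{sec:all} applies to \emph{any} confluence structure, so one may choose convenient fillers in low dimensions and leave the rest to Theorem~\ref{thm:exists}. For three disjoint redexes in Example~\ref{ex:fg}, the cycle is a hexagon that can be filled with three squares, and $d_3$ then says that a cube commutes.
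\end{example}

\begin{remark}[the bound is sharp]
For no $n \ge 1$ can $d_{n+1}$ be omitted. Let $A$ have two elements $a$ and $c$, with two steps $s,t : a \leadsto c$ and with all chains $\ell$ empty. Let $\tau$ be the $n$-branching $(a;t,\ldots,t)$, and let $K'$ be $K^{(n)}$ without the cell $\tau$. Collapsing $|K'|$ gives a map $q : Q_n \to \Sph^n$. The horn $\Lambda_{s\tau}$ contains no cell of sort $\tau$, so $K^{(n)}$ is the exact pushout of $K' \leftarrow \Lambda_{s\tau} \subseteq \partial(s\tau)$. As the horn is contractible, $q \circ \alpha_{s\tau}$ is an equivalence. The composite of $q$ with $\Sph^n \to \|\Sph^n\|_n$ is thus a map into an $n$-type that does not extend to $Q_{n+1}$.
\end{remark}

We end with the by-product mentioned in the introduction.

\begin{corollary}[geometric realisation]\label{cor:sss}
There is a cocontinuous functor $M \mapsto |M|$ from semisimplicial sets to types which sends the standard simplices to contractible types. The type $|M|$ is the colimit of the $|M^{(k)}|$, and $|M^{(k)}|$ arises from $|M^{(k-1)}|$ by attaching one cell along $\Sph^{k-1}$ for each $k$-simplex.
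\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:real} to the category of non-empty finite ordinals and increasing injections. It remains to see that the boundary of the $k$-simplex realises to $\Sph^{k-1}$. For $k \ge 1$, the horn at the vertex $0$ is built from that vertex by pushouts of horn inclusions of lower dimension, so it is contractible by induction. Now argue as in Corollary~\ref{cor:sphere}.
\end{proof}

\section{Final Remarks}\label{sec:final}

We have not treated the case where $A$ is a higher type. Theorem~\ref{thm:main} is then false as stated, already for the empty relation, and further cells are needed to kill the loops of $A$. One can apply the theorem to $\|A\|_0$ if the induced relation there comes with chains as in Convention~\ref{conv}, but we do not know how to obtain these in general without choice.

Our cell structure is not minimal. It uses all branchings, including those with repeated steps, whereas the classical resolutions for string rewriting \cite{Brown,GM} only use critical ones. A reduction of this kind for relations such as that of Example~\ref{ex:fg} is left open.

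Finally, Section~\ref{sec:real} realises diagrams of \emph{sets}. This is essential, since it is what keeps the pushouts \eqref{eq:span} within $1$-types. In particular, we do not construct semisimplicial types, whose definability in the type theory of \cite{hott} remains open \cite{Altenkirch}.

\begin{thebibliography}{99}

\bibitem{Altenkirch} T.~Altenkirch. Any colour you like, as long as it's UIP: Semi-simplicial types from weakenings and thinnings. arXiv:2610.29585, 2026.

\bibitem{BDH} G.~Baumslag, E.~Dyer, and A.~Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16, 1980.

\bibitem{BB} M.~Bestvina and N.~Brady. Morse theory and finiteness properties of groups. \emph{Invent. Math.} 129, 1997.

\bibitem{Brown} K.~S. Brown. The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem. In \emph{Algorithms and Classification in Combinatorial Group Theory}, Springer, 1992.

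\bibitem{Buchholtz} U.~Buchholtz. Higher structures in homotopy type theory. arXiv:1807.02177, 2018.

\bibitem{BJR} U.~Buchholtz, T.~de Jong, and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. arXiv:2401.14106, 2024.

\bibitem{Dowker} C.~H. Dowker. Homology groups of relations. \emph{Ann. of Math.} 56, 1952.

\bibitem{GM} Y.~Guiraud and P.~Malbos. Higher-dimensional normalisation strategies for acyclicity. \emph{Adv. Math.} 231, 2012.

\bibitem{Henry} S.~Henry. Rewriting and presentations of quasicategories. arXiv:2608.02529, 2026.

\bibitem{KT} D.~M. Kan and W.~P. Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15, 1976.

\bibitem{Kraus} N.~Kraus. The general universal property of the propositional truncation. In \emph{TYPES 2014}, LIPIcs 39, 2015.

\bibitem{KvR20} N.~Kraus and J.~von Raumer. Coherence via well-foundedness: Taming set-quotients in homotopy type theory. In \emph{LICS 2020}. arXiv:2001.07655.

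\bibitem{KvR22} N.~Kraus and J.~von Raumer. A rewriting coherence theorem with applications in homotopy type theory. \emph{Math. Structures Comput. Sci.} 32, 2022.

\bibitem{Leary} I.~J. Leary. A metric Kan--Thurston theorem. \emph{J. Topol.} 6, 2013.

\bibitem{MMS} P.~Malbos, T.~Massacrier, and G.~Struth. Cubical coherent confluence, $\omega$-groupoids and the cube equation. arXiv:2511.16852, 2025.

\bibitem{Maunder} C.~R.~F. Maunder. A short proof of a theorem of Kan and Thurston. \emph{Bull. London Math. Soc.} 13, 1981.

\bibitem{SDR} K.~Sojakova, F.~van Doorn, and E.~Rijke. Sequential colimits in homotopy type theory. In \emph{LICS 2020}.

\bibitem{hott} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem{Warn} D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339, 2024.

\bibitem{WB} F.~Winkler and B.~Buchberger. A criterion for eliminating unnecessary reductions in the Knuth--Bendix algorithm. In \emph{Colloquium on Algebra, Combinatorics and Logic in Computer Science}, Gy\H{o}r, 1983.

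\end{thebibliography}

\end{document}
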